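# MAXIMAL DOUBLE HIGGS BOSON PRODUCTION WITH EXTRA ISOSINGLETS AND ISOTRIPLETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant double Higgs boson production is bounded analytically for the most general renormalizable potentials with a stable vacuum. For one extra isosinglet the maximal cross section is found in closed form. For any number of isosinglets with arbitrary mixing, an upper bound independent of their number is derived. At $\sin^2\alpha=0.03$ it lies within 13% of the one-isosinglet maximum for $m_H=1$ TeV, and within 4% for $m_H=1.5$ TeV. For one extra isotriplet and for the Georgi-Machacek model, the exact range of the mixing angle is obtained, together with the $Hhh$ coupling at its upper end.

## 1 Introduction

Pairs of 125 GeV Higgs bosons $h$ are rare in the Standard Model (SM): the cross section at 14 TeV is about 40 fb. A heavier scalar $H$ adds the process $pp\to H\to hh$, and searches for it need to know how large this contribution can be.

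Ref. [1], which summarizes Refs. [2, 3], quotes 0.4 pb for an isosinglet, 20 fb for an isotriplet and 2 pb for the Georgi-Machacek model [4]. These estimates use truncated potentials. Complete potentials have been scanned numerically for one isosinglet [5, 6, 7] and for the Georgi-Machacek model [8]. Two isosinglets have been studied with discrete symmetries imposed [9], or with the third scalar almost unmixed [10]. Refs. [7, 10] also explain analytically why $\mathcal B(H\to hh)\to1/4$ at large $m_H$ in their models. The vacuum structure of the one-isosinglet potential was analysed in Ref. [11].

In this paper the one-isosinglet maximization is solved exactly. The solution is then used to bound all models with isosinglets at once, and to treat the two isotriplet models.

We work at tree level and in the narrow width approximation, with $m_H>2m_h$. A potential is called stable if the electroweak vacuum is a global minimum, possibly a degenerate one. Experimental limits enter only through the mixing angle and the isotriplet vacuum expectation value. Our numbers are evaluations of the formulas below with $v=246$, $m_h=125$, $m_W=80.4$, $m_Z=91.19$ and $m_t=172.5$ GeV.

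## 2 Isosinglet

Let $\Phi=(0,\varphi/\sqrt2)^T$ with $\langle\varphi\rangle=v_\Phi$, and let $\chi$ be the isosinglet measured from its vacuum value. Here $v_\Phi=v$; the index is kept for Section 4. Introduce

$$\xi=\frac{\varphi^2-v_\Phi^2}{2v_\Phi},\qquad z=\xi e_1+\chi e_2,$$

where $e_1,e_2$ is the standard basis of the plane. The general potential, set to zero in the vacuum, is

$$V=\tfrac12 z^TMz+\tfrac12a_2v_\Phi\,\xi\chi^2+\tfrac13b_3\chi^3+\tfrac14b_4\chi^4 .\tag{1}$$

The couplings are those of Refs. [5, 6, 7]. Ref. [1] has $a_2=b_3=b_4=0$.

The mass matrix $M$ has eigenvalues $m_h^2,m_H^2$ and eigenvectors $e_h=(c,s)$, $e_H=(-s,c)$, where $s=\sin\alpha>0$ and $c=\cos\alpha>0$. Its first entry is $M_{11}=2\lambda v_\Phi^2$, with $\lambda$ the coefficient of $(\Phi^\dagger\Phi)^2$. Throughout the paper we assume

$$p\equiv2c^2-s^2>0,\qquad b_4\le\bar b\equiv2\beta^2,$$

where $\beta>0$ is fixed by the chosen perturbativity criterion. Refs. [6, 7] take $\bar b=4\pi/3\approx4.2$.

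Define the triple coupling by $V\supset\frac12gHh^2$, and put $G=-g/s$. Then $\Gamma(H\to hh)=g^2\eta_h/(32\pi m_H)$ and

$$\sigma(pp\to H\to hh)=\sigma_{\rm SM}\,s^2\frac{G^2}{G^2+G_*^2},\qquad G_*^2=\frac{32\pi m_H\Gamma_{\rm SM}}{\eta_h}.\tag{2}$$

Here $\sigma_{\rm SM}$ and $\Gamma_{\rm SM}$ refer to a SM Higgs boson of mass $m_H$, $\eta_h=\sqrt{1-4y_h}$ and $y_i=m_i^2/m_H^2$. For numerical values we use

$$\Gamma_{\rm SM}=\frac{m_H^3(2\eta_W+\eta_Z+\eta_t)}{32\pi v^2},\quad \eta_V=\sqrt{1-4y_V}\,(1-4y_V+12y_V^2),\quad \eta_t=12y_t(1-4y_t)^{3/2},$$

with $\eta_t=0$ below the $t\bar t$ threshold.

**Stable potentials.** By Hilbert's theorem [12], a nonnegative polynomial of degree at most four in two variables is a sum of squares of polynomials of degree at most two. Apply it to a stable $V(\varphi,\chi)$, and split each of these polynomials into its even and odd parts in $\varphi$. The cross terms cancel in the sum because $V$ is even.

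Every remaining square must vanish in the vacuum. The even polynomials are therefore combinations of $\xi$, $\chi$ and $\chi^2$, and the odd ones are multiples of $\varphi\chi$. Thus

$$V=\tfrac12\,|Lz+q\chi^2|^2+\frac{\nu}{2v_\Phi^2}\,\varphi^2\chi^2,\qquad\nu\ge0,\tag{3}$$

for a real matrix $L$ and a real vector $q$. The three vectors $Le_1$, $Le_2$, $q$ can be taken in $\mathbb R^3$. Comparison with (1) gives

$$L^TL=M-\nu e_2e_2^T,\quad \frac{a_2v_\Phi}2=q\cdot Le_1+\frac\nu{v_\Phi},\quad \frac{b_3}3=q\cdot Le_2,\quad b_4=2|q|^2.\tag{4}$$

Conversely, (3) is always stable. A matrix $L$ satisfying (4) exists precisely when $\nu\le\det M/M_{11}$. Hence the admissible potentials are exactly those with

$$|q|\le\beta,\qquad 0\le\nu\le\nu_0\equiv\frac{m_h^2m_H^2}{c^2m_h^2+s^2m_H^2}.\tag{5}$$

**The triple coupling.** Substitute $\varphi=v_\Phi+ch-sH$ and $\chi=sh+cH$ into (1). The first term contains $(ch-sH)^2(cm_h^2h-sm_H^2H)/(2v_\Phi)$, which contributes to $G$ the value used in Ref. [1]:

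$$G_0=\frac{c^2(m_H^2+2m_h^2)}{v_\Phi}.$$

With the other terms included,

$$G=G_0-pv_\Phi a_2-2sc\,b_3=G_0-2q\cdot L\omega-\frac{2p\nu}{v_\Phi},\tag{6}$$

where $\omega=2ce_h+se_H=(p,3sc)$. By (4),

$$|L\omega|^2=N^2-9s^2c^2\nu,\qquad N^2\equiv4c^2m_h^2+s^2m_H^2 .$$

At fixed $\nu$ the extremes of (6) occur at $q=\mp\beta L\omega/|L\omega|$. The upper extreme decreases with $\nu$. The lower one is convex in $\nu$ and stationary at

$$\nu_1=\frac{N^2}{9s^2c^2}-\frac{9\beta^2v_\Phi^2s^2c^2}{4p^2}.$$

Let $\nu_*$ be the point of $[0,\nu_0]$ closest to $\nu_1$. Then $G$ takes exactly the values $G_-\le G\le G_+$, where

$$\boxed{G_+=G_0+2\beta N,\qquad G_-=G_0-\frac{2p\nu_*}{v_\Phi}-2\beta\sqrt{N^2-9s^2c^2\nu_*}\,.}\tag{7}$$

The maximal cross section at given $m_H$ and $\alpha$ is (2) with $|G|=\max(G_+,-G_-)$. The value $G_+$ is reached at $b_4=\bar b$ and

$$a_2=\frac{2\beta(s^2m_H^2-2c^2m_h^2)}{v_\Phi N},\qquad b_3=-\frac{3\beta sc\,(m_H^2+2m_h^2)}N .\tag{8}$$

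Table 1 compares (8) with the points found by scanning.

| $m_H$, GeV | 300 | 400 | 500 | 600 | 700 | 800 |
|---|---|---|---|---|---|---|
| $a_2$, Eq. (8) | −0.77 | −0.36 | 0.10 | 0.59 | 1.09 | 1.60 |
| $a_2$, Ref. [6] | −0.79 | −0.40 | 0.059 | 0.56 | 1.0 | 1.6 |
| $b_3/v$, Eq. (8) | −2.7 | −4.0 | −5.5 | −7.2 | −8.9 | −10.6 |
| $b_3/v$, Ref. [6] | −2.7 | −3.9 | −5.4 | −7.1 | −8.7 | −11 |

*Table 1: Exact and scanned maximizers for $s^2=0.12$ and $\bar b=4.2$.*

Take the point $m_H=300$ GeV, $s=0.35$ of Ref. [1], with $\bar b=4\pi/3$. The branching ratio rises from 0.29 to a maximum of 0.75, and the cross section from 0.4 pb to about 1 pb.

Ref. [7] also imposes $a_2\le\bar a=8\pi$. This leaves $G_+$ unchanged when $\lambda,\bar b\le4\pi/3$, since $\nu=0$ implies $|a_2|\le2\sqrt{\lambda\bar b}$. If it excludes the point giving $G_-$, the new minimum lies at $a_2=\bar a$, because the stable couplings form a convex set. Choose

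$$Le_1=(\sqrt{M_{11}},0,0),\qquad Le_2=(M_{12}/\sqrt{M_{11}},\sqrt{\nu_0-\nu},0).$$

The minimum is then (6) with

$$b_3=3\max_{q_1}\left[\frac{M_{12}q_1}{\sqrt{M_{11}}}+\sqrt{(\nu_0-\nu)(\beta^2-q_1^2)}\right],\qquad \nu=\frac{\bar av_\Phi^2}2-v_\Phi\sqrt{M_{11}}\,q_1,$$

where $q_1$ is restricted by (5).

## 3 Any number of isosinglets

Now let $\chi$ have any number of real components, with no symmetry imposed. The potential is

$$V=\tfrac12z^TMz+C(z)+Q(\chi),\qquad z=(\xi,\chi).$$

The cubic form $C$ contains the terms $\xi\chi_i\chi_j$ and $\chi_i\chi_j\chi_k$, and $Q$ is quartic.

Let $c$ and $-\kappa\le0$ be the doublet components of $e_h$ and $e_H$, and put $s^2=1-c^2$. The remaining scalars share the doublet weight

$$d^2=s^2-\kappa^2\ge0 .$$

Their masses and mixings are arbitrary. Additional decay modes can only reduce $\mathcal B(H\to hh)$, so

$$\sigma(pp\to H\to hh)\le\sigma_{\rm SM}\left(\frac1{\kappa^2}+\frac{G_*^2}{g^2}\right)^{-1}.\tag{9}$$

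Along any unit direction $n$ in isosinglet space, $V$ reduces to (1), with couplings $a_2$, $b_3$, $b_4$ that depend on $n$. Besides stability, we require for every $n$

$$b_4\le\bar b,\qquad a_2+2\sqrt{\lambda b_4}\le8\pi .\tag{10}$$

The second condition follows from tree-level unitarity [13] in the form $|a_0|\le1/2$. Consider the $O(4)$-invariant state of two doublet quanta and the state of two quanta along $n$. On these states $-16\pi a_0$ is the matrix $\left(\begin{smallmatrix}6\lambda&a_2\\a_2&3b_4\end{smallmatrix}\right)$. Its eigenvalues cannot exceed $8\pi$, and therefore

$$a_2\le\sqrt{(8\pi-6\lambda)(8\pi-3b_4)}\le8\pi-\sqrt{18\lambda b_4}.$$

**Reduction to a plane.** Hilbert's theorem fails in three or more variables, so we apply it one direction at a time. On the plane $z=he_h+He_H$ we have

$$\xi=ch-\kappa H,\quad \varrho^2\equiv|\chi|^2=s^2h^2+2c\kappa hH+(1-\kappa^2)H^2,\quad m^2\equiv z^TMz=m_h^2h^2+m_H^2H^2 .$$

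Let $C_1$ be the coefficient of $h^2H$ in $C(h,H)\equiv C(he_h+He_H)$. The expansion that led to (6) now gives

$$g=-\kappa G_0+2C_1.\tag{11}$$

Fix $(h,H)$ and take $n$ along the corresponding $\chi$ (any $n$ if $\chi=0$). For this direction, (3) is a polynomial identity, valid for all real $\xi$. Its quadratic part gives $|Lz|^2+\nu\varrho^2=m^2$, and its cubic part gives $C=\varrho^2(q\cdot Lz+\nu\xi/v)$. Also, by (4) and (10),

$$\nu\le\tfrac12v^2\big(a_2+2\sqrt{\lambda b_4}\big)\le4\pi v^2 .$$

Thus at each point of the plane there is a number $\nu$ such that

$$\left|C-\frac{\nu\varrho^2\xi}v\right|\le\beta\varrho^2m,\qquad0\le\nu\le4\pi v^2,\qquad\nu\varrho^2\le m^2.\tag{12}$$

We derive two bounds from (12).

**First bound.** It follows that $C\le m^2\max(\xi,0)/v+\beta\varrho^2m$. Insert this into the identity

$$2m_H^2m_h\,C_1=C(m_H,m_h)+C(-m_H,m_h)+2C(0,-m_h).$$

At the three points, $\xi$ equals $cm_H-\kappa m_h>0$, a negative number, and $\kappa m_h$. The values of $m/(m_hm_H)$ are $\sqrt2$, $\sqrt2$ and 1. The first two values of $\varrho^2$ sum to at most $2(s^2m_H^2+m_h^2)$, and the third is at most $m_h^2$. Hence

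$$\boxed{g\le-\kappa G_0+\frac{2c\,m_hm_H}v+2\beta\left[\sqrt2\,s^2m_H+(1+\sqrt2)\frac{m_h^2}{m_H}\right].}\tag{13}$$

**Second bound.** Define

$$P=2\pi v,\quad T=\beta N+Pp,\quad E=\frac{4\beta m_h^2}N+\frac{P(9c^2-1)}p,\quad J^2=\frac{\beta^2m_h^2}{N^2}+\frac{\beta P}{Np}.$$

For the cubic form $\tilde C=C-P\xi\varrho^2$, Eq. (12) and the Cauchy-Schwarz inequality give

$$|\tilde C|\le\varrho^2(\beta m+P|\xi|)\le\varrho^2\sqrt{TK},\qquad K\equiv\frac{\beta m^2}N+\frac{P\xi^2}p .$$

Write $K=K_{11}h^2+2K_{12}hH+K_{22}H^2$. This form is positive definite, and

$$\det K=\frac{\beta^2m_h^2m_H^2}{N^2}+\frac{\beta P}{Np}(c^2m_H^2+\kappa^2m_h^2)\le m_H^2J^2 .$$

Set $(h,H)=(1,y)$ and suppose first that $d>0$. For real $y$ we have $\varrho^2\sqrt{TK}=|F(y)|$, where

$$F(y)=\sqrt{\frac T{K_{11}}}\left(s+\frac{c\kappa+id}s\,y\right)^2\left(K_{11}+\big(K_{12}+i\sqrt{\det K}\big)y\right).$$

All three zeros of $F$ lie in the open upper half-plane.

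We now use Bernstein's classical comparison argument [14]. By the maximum principle, $|\tilde C/F|\le1$ in the closed lower half-plane, including infinity. So for any complex $\zeta$ with $|\zeta|>1$, the polynomial $\zeta F-\tilde C$ is a cubic with all zeros in the open upper half-plane. By the Gauss-Lucas theorem, neither its derivative nor $F'$ vanishes at $y=0$. Therefore $|\tilde C'(0)|\le|F'(0)|$.

If $d=0$, replace $id$ in $F$ by $i\epsilon$. This only increases $|F|$ on the real line, and the same inequality follows as $\epsilon\to0^+$.

Using $c^2\kappa^2+d^2=s^2(1-\kappa^2)$, we find

$$|F'(0)|^2=s^2T\left[4(1-\kappa^2)K_{11}+4c\kappa K_{12}+s^2K_{22}+4d\sqrt{\det K}\right].$$

The first three terms in the bracket sum to

$$\frac\beta N\big(N^2+4d^2m_h^2\big)+\frac Pp\big(p^2+d^2(9c^2-1)\big)=T+d^2E .$$

Hence $|F'(0)|\le s(T+2dm_HJ+d^2E/2)$. Since $C_1=Pp\kappa+\tilde C'(0)$, Eq. (11) gives

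$$\boxed{\big|g+\kappa(G_0-2Pp)\big|\le s\left(2T+4dm_HJ+d^2E\right).}\tag{14}$$

At $d=0$ this implies $-g\le sG_+$, which is attained by (8).

**Cross section.** Eqs. (9), (13) and (14) do not involve the number of isosinglets. For heavy $H$ the dependence on $\kappa$ can also be removed. Suppose that $W\equiv G_0-2Pp-2s^2E>0$. With $\kappa\le s-d^2/(2s)$, Eq. (14) gives

$$|g|\le sG_++4sm_HJd-\frac{Wd^2}{2s}\le sG_+(1+\varepsilon),\qquad\varepsilon=\frac{8s^2m_H^2J^2}{G_+W}.\tag{15}$$

By (9), no model with isosinglets can then exceed the one-isosinglet maximum by more than the factor $(1+\varepsilon)^2$. For $m_H=2$ TeV, $s^2=0.03$ and $\bar b=4\pi/3$, this factor is 1.035.

At lower masses we bound $g$ by (13) and $-g$ by (14), and maximize (9) over $0<\kappa\le s$. Both bounds are concave in $\kappa$. Wherever one of them is positive, the corresponding bracket in (9) is convex, so any local optimum is global. Table 2 gives the results. The first three entries of its last row come from (13) at $\kappa=s$. The last two come from (14) at $\kappa/s\approx0.90$ and $0.97$.

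| $m_H$, GeV | 300 | 500 | 700 | 1000 | 1500 |
|---|---|---|---|---|---|
| $G_*$, TeV | 0.676 | 1.915 | 3.705 | 7.356 | 16.19 |
| Potential of Ref. [1] | 0.333 | 0.251 | 0.235 | 0.234 | 0.236 |
| One isosinglet, exact maximum | 0.798 | 0.524 | 0.372 | 0.311 | 0.277 |
| Any number, upper bound | 0.966 | 0.759 | 0.456 | 0.351 | 0.288 |

*Table 2: The last three rows give $\sigma(pp\to H\to hh)/(s^2\sigma_{\rm SM})$ for $s^2=0.03$ and $\bar b=4\pi/3$. The one-isosinglet maximum comes from $G_-$ in the first two columns and from $G_+$ in the others. All these maximizers satisfy (10).*

A term linear in $d$ is unavoidable in (14). Take two isosinglets and

$$V=\tfrac12\left|m_hz_h-im_Hz_H+\beta e^{i\gamma}(\chi_1+i\chi_2)^2\right|^2+\tfrac12m_3^2z_3^2,\qquad m_3>m_H,$$

where $z_h,z_H,z_3$ are the components of $z$ in the mass basis. Choose the axes so that $\chi_1+i\chi_2=sh+(c\kappa+id)H/s$ on our plane. Every direction has $b_4=\bar b$ and $\nu=0$, so (10) holds for $\lambda,\bar b\le2\pi$. A suitable phase $\gamma$ gives

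$$-g=\kappa G_0+2\beta s\sqrt{N^2+4dm_hm_H+4d^2m_h^2}.$$

This grows linearly in $d$, while $\kappa=s+O(d^2)$. Whenever $G_+\ge-G_-$, two isosinglets therefore give a strictly larger cross section than one. The limit $d\to0$ studied in Ref. [10] does not give the maximum under (10).

## 4 Isotriplet

We treat the isotriplet of hypercharge one and the Georgi-Machacek model together. Each has its most general renormalizable potential, which in the second case is $SU(2)_L\times SU(2)_R$ invariant [15].

Let $\delta=w+\chi$ be the canonically normalized neutral field that mixes with $\varphi$.

- The isotriplet is a symmetric tensor $\Delta_{ij}$ transforming like $\Phi_i\Phi_j$. We set $\Delta_{22}=\delta/\sqrt2$, so that $|w|$ is the $v_\Delta$ of Ref. [1] and $v^2=v_\Phi^2+2w^2$.
- The Georgi-Machacek isotriplets form a real $3\times3$ matrix transforming as $\Xi\to O_L\Xi O_R^T$. We set $\Xi=\delta\,\mathbb 1/\sqrt3$, so that $v^2=v_\Phi^2+8w^2/3$.

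Since we have fixed $s>0$, $w\neq0$ may have either sign. In both models $\sigma(gg\to H)=(sv/v_\Phi)^2\sigma_{\rm SM}$, so the main question is how large $s$ can be at given $w$.

On the $(\varphi,\chi)$ plane the potential is of the form (1), and Eqs. (3)–(6) apply. Write

$$Lz+q\chi^2=k\varphi^2+u+f\delta+q\delta^2,$$

$$k=\frac{Le_1}{2v_\Phi},\qquad u=w^2q-\tfrac12Lr_2,\qquad f=Le_2-2wq,\qquad r_j\equiv(v_\Phi,jw).$$

At $\varphi=0$, symmetry forbids a term linear in $\delta$. For the isotriplet it also forbids $\delta^3$. Thus

$$f\cdot u=0\ \ \text{(both models)},\qquad f\cdot q=0\ \ \text{(isotriplet)}.\tag{16}$$

**Other field directions.** Every potential (3) obeying (16) extends to a complete potential that is stable in all directions, including the charged ones.

To see this, rotate $\mathbb R^3$ so that $f=(f_1,0,0)$. Components of $Lz+q\chi^2$ with no term linear in $\delta$ become invariants under $\varphi^2\to2\Phi^\dagger\Phi$ and $\delta^2\to2\|\Delta\|^2$ or $\|\Xi\|^2$. Here $\|\cdot\|^2$ is the sum of the squared moduli of the entries.

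If $f_1\ne0$, then (16) gives $u_1=0$, and also $q_1=0$ for the isotriplet. We replace the square of the first component by

$$\big\|2k_1\Phi\Phi^T+\sqrt2f_1\Delta\big\|^2\qquad\text{or}\qquad\tfrac13\big\|k_1S+\sqrt3f_1\Xi+3q_1\operatorname{cof}\Xi\big\|^2 .$$

Here $S_{ab}=\operatorname{Tr}(\hat\Phi^\dagger\sigma_a\hat\Phi\sigma_b)$, and $\hat\Phi$ is the bidoublet, equal to $\varphi\mathbb 1/\sqrt2$ on the plane. Both $S$ and the cofactor matrix $\operatorname{cof}\Xi$ transform like $\Xi$.

Finally, we replace $\varphi^2\chi^2$ by

$$2\big\|\sqrt2\Delta\Phi^*-w\Phi\big\|^2\qquad\text{or}\qquad\big\|\Xi_{ab}\sigma_a\hat\Phi\sigma_b/\sqrt3-w\hat\Phi\big\|^2 .$$

The resulting potential is invariant, renormalizable and nonnegative, and it equals (3) on the plane. Charge conservation and CP, or custodial symmetry, prevent $h$ and $H$ from mixing with other fields. Hence (5), (6) and (16) give exactly the attainable pairs $(\alpha,G)$.

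**The mixing angle.** Define

$$Z=-\frac{e_2^TMr_2}{2w}=\frac{v_\Phi}{2w}\,sc\,(m_H^2-m_h^2)-s^2m_h^2-c^2m_H^2,$$

$$R_j=r_j^TMr_j=m_h^2(cv_\Phi+jsw)^2+m_H^2(jcw-sv_\Phi)^2 .$$

Then $|Lr_j|^2=R_j-j^2w^2\nu$ and $|Lr_1|^2-|Lr_3|^2=8w^2(Z+\nu)$.

Put $Y=4w^2q-Lr_3$. We have $4u=Y-Lr_1$ and $-2wf=Y+Lr_1$, so $f\cdot u=0$ is the sphere $|Y|=|Lr_1|$. It meets the ball $|q|\le\beta$ if and only if $\big||Lr_1|-|Lr_3|\big|\le4\beta w^2$.

For the isotriplet, (16) is equivalent to $f\cdot Lr_2=f\cdot q=0$. The first equation reads

$$q\cdot Lr_2=-(Z+\nu),\tag{17}$$

and requires $|Z+\nu|\le\beta|Lr_2|$. Conversely, under this condition (17) has a solution in the ball that is a multiple of $Lr_2$. That solution also satisfies $f\cdot q=0$.

Consequently, a stable potential with given $m_H$, $w$, $\alpha$ and $b_4\le\bar b$ exists if and only if

$$\boxed{|Z+\nu|\le\beta D_\nu\quad\text{for some }\nu\in[0,\nu_0],}\tag{18}$$

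where

$$D_\nu=\begin{cases}\sqrt{R_2-4w^2\nu}&\text{(isotriplet)},\\[3pt] \tfrac12\left(\sqrt{R_1-w^2\nu}+\sqrt{R_3-9w^2\nu}\right)&\text{(Georgi-Machacek)}.\end{cases}$$

Since $D_\nu$ decreases with $\nu$, on the large-mixing side $Z\ge0$ the criterion is simply $Z\le\beta D_0$. Equality forces $\nu=0$ and $q=-\beta Lr_j/|Lr_j|$, with $j=2$ for the isotriplet and $j=3$ for the Georgi-Machacek model. At this boundary, (6) fixes the triple coupling:

$$G=G_0+\frac{2\beta}{\sqrt{R_j}}\left[2cm_h^2(cv_\Phi+jsw)+sm_H^2(jcw-sv_\Phi)\right].\tag{19}$$

**Isotriplet cross section.** Here $|w|\ll v$, and (18) forces $s=O(w/v)$. Put $x=sv/(2w)$. To leading order in $w/v$ at fixed $m_H$, we have $D_\nu=m_hv$, $\nu_0=m_H^2$ and $Z=x(m_H^2-m_h^2)-m_H^2$. Eq. (18) becomes

$$-\beta m_hv\le x\,(m_H^2-m_h^2)\le m_H^2+\beta m_hv .\tag{20}$$

At the same order $\omega=2r_2/v$ and $p=2$. By (17), $\nu$ drops out of (6):

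$$\hat G\equiv\frac{vG}{m_H^2}=\frac{m_H^2+2m_h^2+4Z}{m_H^2}.$$

The couplings of $H$ to fermions, $W$ and $Z$ bosons, relative to the SM, are $2w/v$ times $-x$, $1-x$ and $2-x$. In the absence of decays to other new scalars,

$$\sigma(gg\to H\to hh)=\sigma_{\rm SM}\frac{4w^2}{v^2}\,x^2\mathcal B,\qquad \mathcal B=\frac{x^2\hat G^2\eta_h}{x^2\hat G^2\eta_h+2(1-x)^2\eta_W+(2-x)^2\eta_Z+x^2\eta_t}.\tag{21}$$

Take $m_H=300$ GeV and $|w|=5$ GeV, as in Ref. [1]. The numbers given there correspond to $Z=0$, where $x=1.21$, $\sigma(gg\to H)=25$ fb and $\mathcal B=0.78$.

For $\bar b=3$, Eq. (20) allows $-0.506\le x\le1.716$. At the upper end $\hat G=3.02$ and $\mathcal B=0.954$. Because $\mathcal B\le1$, a larger rate would need $x>1.67$. On that interval $1/x$, $(x-1)/(x^2\hat G)$ and $(2-x)/(x^2\hat G)$ all decrease, so $x^2\mathcal B$ increases. The maximum at 14 TeV is therefore

$$\sigma(gg\to H\to hh)=25\ \text{fb}\cdot2.01\cdot0.954=48\ \text{fb},\tag{22}$$

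and it scales as $w^2$.

In the maximizing potential constructed above, all new scalars have mass $m_H$ to leading order, so no further decays open. Its quartic part is $O(4)\times O(6)$ invariant, with $\lambda=0.13$, $a_2=-1.24$ and $b_4=3$. The largest scattering eigenvalue is that of $\left(\begin{smallmatrix}6\lambda&\sqrt6a_2\\\sqrt6a_2&8b_4\end{smallmatrix}\right)$, namely $24.4<8\pi$. The choice $\bar b=3$ thus keeps this point within coupled-channel unitarity.

**Georgi-Machacek cross section.** As an example, take $m_H=300$ GeV, $|w|=30$ GeV and $\bar b=2$. For $w>0$ the condition $Z\le\beta D_0$ gives $s\le0.41$. For $w<0$, Eq. (18) with $\nu_0\le M_{22}$ and $D_0\le m_H|r_3|$ gives $s<0.27$. Hence $\sigma(gg\to H)\le0.175\,\sigma_{\rm SM}$.

At the boundary, (19) gives $G=0.83$ TeV. The relative $HVV$ coupling is $(8cw/3-sv_\Phi)/v=-0.105$. In the potential constructed above, the custodial fiveplet and triplet have masses $|f_1-q_1w|=294$ GeV and $|f_1+q_1w|v/v_\Phi=285$ GeV, so they open no two-body decays. Thus $\mathcal B(H\to hh)=0.96$, and the maximum of $\sigma(gg\to H\to hh)$ lies between $0.168\,\sigma_{\rm SM}$ and $0.175\,\sigma_{\rm SM}$.

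## 5 Conclusions

For one isosinglet, Eq. (7) gives the exact range of the $Hhh$ coupling. It replaces the numerical search for the maximal resonant cross section by a formula and identifies the maximizing potentials.

Eqs. (9), (13) and (14) bound the cross section for any number of isosinglets, with no assumption on the other masses and mixing angles. Extra isosinglets can raise the maximum, but only by a limited amount. At $\sin^2\alpha=0.03$ the gain is at most 45% for $m_H=500$ GeV, 13% for 1 TeV and 4% for 1.5 TeV. We do not claim that these bounds are optimal; the true maximum lies between the last two rows of Table 2.

For isotriplets, Eq. (18) determines exactly which mixing angles are compatible with a stable vacuum and a bounded self-coupling. At the reference point of Ref. [1], the maximal resonant cross section for $b_4\le3$ is 48 fb rather than 20 fb. Direct searches for the charged and neutral scalars have not been imposed, and can only lower these maxima. Loop corrections and interference with the continuum are not included.
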